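# A short proof of the O(log n)-approximation for the homotopic Fréchet distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Har-Peled, Nayyeri, Salavatipour and Sidiropoulos gave an O(log n)-approximation for the homotopic Fréchet distance between two boundary paths of a triangulated disk. We prove their theorem, in both the discrete and the continuous model, with three short lemmas. We cut the disk open from every mountain to the nearer end of the person's path. After that, one of two simple plans works: the person and the dog walk together, or they walk one at a time. No search over homotopy classes and no numerical search is needed. The discrete running time also improves by a factor of n.

## 1. The theorem

Let $D$ be a triangulated disk with $n\ge2$ triangles. Let $T$ (from $t_0$ to $t_1$) and $B$ (from $b_0$ to $b_1$) be internally disjoint paths of boundary edges, with $t_0,t_1,b_1,b_0$ in this cyclic order. A person walks along $T$ and a dog along $B$. A *leash* is a path joining them. We use the two models of [1].

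* **Discrete model.** Edges have arbitrary positive lengths, points are vertices, and leashes are walks. A *motion* is a sequence of leashes that starts with a $t_0$–$b_0$ walk and ends with a $t_1$–$b_1$ walk. Consecutive leashes differ by one move. A move is a *flip* across a triangle, the insertion or deletion of a *spike* $uvu$, or a *step*, which extends the leash by the next edge of $T$ or of $B$.
* **Continuous model.** $D$ is a surface made of flat triangles in $\mathbb R^3$. A *motion* is a continuous family of leashes in $D$ whose ends traverse $T$ and $B$ without backtracking.

The first and last leashes are not prescribed. The *width* of a motion is the supremum of its leash lengths. The *homotopic Fréchet distance* $\delta^*$ is the infimum of all widths.

> **Theorem.** A motion of width $O(\delta^*\log n)$ can be computed in $O(n^2\log n)$ time in the discrete model, and in $O(n^6\log n)$ time in the continuous model.

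Times are on a real RAM, and the output is the first leash together with a list of moves.

Our walkers may pause. If strictly increasing parametrizations are wanted in the continuous model, replace each parametrization $\varphi$ by $(1-\varepsilon)\varphi+\varepsilon\,\mathrm{id}$ and extend the leash along $T$ and $B$. The added length tends to $0$ with $\varepsilon$.

### Previous work

Chambers et al. [2] introduced the distance and computed it in the plane with obstacles. Har-Peled, Nayyeri, Salavatipour and Sidiropoulos [1] proved the theorem above, with running times $O(n^3\log n)$ and $O(n^6\log n)$. Chambers, de Mesmay and Ophelders [3] later placed the discrete problem in NP; their approximation for the related homotopy height problem relies on [1]. Ophelders and Parsa [4] solved a special case of homotopy height exactly. I know of no proof of the theorem other than that of [1].

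That proof has five stages:

1. a separator recursion for homotopy height;
2. a decomposition of the surface into strips, chunks and pockets;
3. an approximation of the ordinary Fréchet distance;
4. a decision procedure based on "saturated" homotopy classes;
5. a second greedy construction of classes, with several binary searches, to make the algorithm strongly polynomial.

### What is new

The main new ingredient is a dichotomy, Lemma 3, which replaces stages 4 and 5. It shows that one explicit system of cuts, determined by the set of mountains alone, is always good enough. There are only $O(n)$ candidate sets of mountains, so we try them all. Lemmas 1 and 2 replace stages 1–3. They treat both models together, without separators or the decomposition of stage 2.

Several ideas are borrowed. The sweep in Lemma 1 is the logarithmic shelling of Gersten and Riley [5], which we reprove. Matching points of $T$ to nearest points of $B$, and cutting along shortest paths from tall vertices, both appear in [1]. Cancelling crossings with shortest paths is a standard technique; see [6]. Apart from elementary plane topology, the only results we use without proof are shortest-path algorithms.

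## 2. Diagrams

Cutting $D$ open can produce a disk that is pinched in places, so we work in slightly greater generality. A *diagram* $K$ is a connected plane graph whose bounded faces are triangles, together with those triangles. The walk around its outer face is $\partial K$. It contains copies of $T$ and $B$, in the same cyclic order as in $D$.

A diagram comes with a length-preserving map to $D$. In the discrete model this map sends edges to edges and triangles to triangles. In the continuous model it sends each edge and triangle isometrically into a triangle of $D$. A motion in $K$ therefore gives a motion in $D$ of the same width.

Write $N$ for the size of $K$ and $d$ for distance in $K$. We use three standard facts.

**(P) Planarity.** If $p,q,p',q'$ lie on $\partial K$ in this cyclic order, then every $p$–$p'$ path meets every $q$–$q'$ path.

**(S) Straightness.** In the continuous model, a segment inside an edge or triangle is a shortest path, because it is straight in $\mathbb R^3$. Hence a shortest path cannot cross an edge and meet it again: we could replace the part in between by a segment and cut the resulting corner.

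**(A) Shortest paths.** The distance function from a point or from a boundary path can be computed in time $\mathrm{sp}(N)$. Shortest paths, and nearest and farthest points on $T$ or $B$, can be read off from it. In the discrete model $\mathrm{sp}(N)=O(N\log N)$, by Dijkstra's algorithm. In the continuous model $\mathrm{sp}(N)=O(N^2\log N)$, by the algorithm of Mitchell, Mount and Papadimitriou [7] and its extension to polygonal sources [8, 9]. These algorithms work by unfolding adjacent triangles, so they apply to cut surfaces, as in [1]. A pinched diagram is processed block by block.

Call $K$ **$\rho$-shallow** if every vertex is within distance $\rho$ of $\partial K$. In the discrete model we also require that all sides of triangles, and all edges of $T$ and $B$, have length at most $\rho$.

## 3. Walking with one end fixed

**Lemma 1.** *Let $K$ be $\rho$-shallow, let $c\in\partial K$, and let $W$ be a subpath of $T$ or $B$ whose points are all within $\rho$ of $c$. Suppose the leash is a shortest path from $c$ to the start of $W$. Then its free end can traverse $W$, while the other end stays at $c$, so that the leash always has length $O(\rho\log N)$ and finishes as a shortest path. The moves can be computed in $O(\mathrm{sp}(N))$ time.*

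*Proof.* Extend the leash to a tree $S$ of shortest paths from $c$ to all vertices.

In the continuous model, first make $c$ and the ends of $W$ vertices. Then overlay $S$ on $K$ and triangulate the resulting convex cells. This gives $O(N^2)$ triangles in $O(N^2\log N)$ time. Now $S$ is a spanning tree of the refined graph, and its leaves are still within $\rho$ of $\partial K$. We use only discrete moves on this graph. Each can be performed by linear interpolation, and by convexity the leash is longest at the start or end of the move. So the rest of the proof covers both models.

Suppose the leash is the tree path from $c$ to $u$, and $e=uv$ is the next edge of $W$. Step along $e$. It suffices to turn the resulting leash into the tree path from $c$ to $v$. If $e\in S$, this takes at most one spike deletion, so assume $e\notin S$.

*Pockets.* Each non-tree edge $g$ closes a cycle with $S$. Call the closed disk bounded by this cycle the *pocket* of $g$, and let the *weight* $m(g)$ be its number of triangles. Tree edges have weight $0$. The duals of the non-tree edges form a tree rooted at the outer face, and the pockets correspond to its subtrees. So if $g,g',g''$ are the sides of the triangle next to $g$ in its pocket, then
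$$m(g)=1+m(g')+m(g'').\tag{1}$$

*Every vertex $z$ in the pocket of $e$ is within $2\rho$ of $c$.* All ancestors of $u$ and $v$, and all points of the cycle bounding the pocket, are within $\rho$ of $c$. If $z$ is not such an ancestor, descend in $S$ from $z$ to a leaf $z'$. The descent avoids the cycle, so $z'$ lies inside it. The path of length at most $\rho$ from $z'$ to $\partial K$ meets the cycle. Hence $d(c,z)\le d(c,z')\le2\rho$.

Every edge in the pocket has length at most $4\rho$. This follows from (S) in the continuous model and from shallowness in the discrete model.

*The sweep.* Keep the non-tree edges of the leash on a stack, initially just $e$. Repeat the following until the stack is empty.

> Pop $g$, flip it to the other two sides $g',g''$, and delete all spikes. Push the non-tree edges among $g',g''$, the heavier one first.

The stacked edges have no pocket triangles in common, so they are distinct, and spike deletions remove only tree edges. By (1) the process ends. The leash is then a spike-free walk in $S$, so it is the tree path to $v$.

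Also by (1), each weight on the stack is always at least the sum of the weights above it. The partial sums from the top therefore at least double, so the stack has size $k\le1+\log_2m(e)=O(\log N)$. Between rounds, the leash consists of $k$ non-tree edges and $k+1$ simple tree paths, each of length at most $4\rho$. A flip adds at most $8\rho$. This proves the length bound.

Pockets of different boundary edges share no triangle, so each triangle is flipped at most once during the whole traversal of $W$. A flip or step adds one edge to the leash, and a spike deletion removes two. So the number of moves, and the time to find them, is linear in the size of the graph. ∎

## 4. Walking together

**Lemma 2.** *Let $K$ be $\rho$-shallow. Suppose that every point of $T$ is within $\rho$ of $B$, that every point of $B$ is within $\rho$ of $T$, and that $d(t_0,b_0),d(t_1,b_1)\le\rho$. Then a motion of width $O(\rho\log N)$ can be computed in $O(N\,\mathrm{sp}(N))$ time.*

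*Proof.* For each vertex of $K$ choose a nearest point of $T$, called its *foot*. In particular, every vertex of $T$ is a foot. The person stops at every foot. If consecutive feet $p,p'$ are more than $15\rho$ apart along $T$, add two stops $x,x'$ between them, with $|px|=|x'p'|=5\rho$, and call the stage from $x$ to $x'$ *long*. This can happen only in the continuous model. All other stages are *short*.

Let $x_1,\dots,x_k$ be the stops in order, so $k=O(N)$. Let $y_i$ be a point of $B$ nearest to $x_i$. We may take the $y_i$ in order along $B$. Indeed, if $y_{i+1}$ precedes $y_i$, the two shortest paths meet by (P). Exchanging their tails shows that $y_i$ is also nearest to $x_{i+1}$, so we set $y_{i+1}=y_i$.

Put $(x_0,y_0)=(t_0,b_0)$ and $(x_{k+1},y_{k+1})=(t_1,b_1)$. Call any shortest $x_i$–$y_i$ path a *rung*. Rungs have length at most $\rho$. We move the leash from each rung to a next one in $O(\mathrm{sp}(N))$ time.

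*Short stages.* All of $T[x_i,x_{i+1}]$ is within $16\rho$ of $y_i$. Each point of $B[y_i,y_{i+1}]$ has a path of length at most $\rho$ to $T$. By (P), this path meets $T[x_i,x_{i+1}]$ or one of the two rungs. So all of $B[y_i,y_{i+1}]$ is within $17\rho$ of $x_{i+1}$. Apply Lemma 1 twice, with parameter $17\rho$: first the person walks, then the dog.

*Long stages.* Let $p,x,x',p'$ be as above; they lie on one edge. Let $\alpha,\alpha'$ be the rungs at $x,x'$. They are disjoint, since $d(x,x')>5\rho$ by (S). By (P), any path from $x$ or $x'$ to a foot meets the rung at $p$ or the rung at $p'$. Using (S) again,
$$\text{every foot is at distance at least }4\rho\text{ from both }x\text{ and }x'.\tag{2}$$

A vertex on $\alpha$ or $\alpha'$ would have its foot within $2\rho$ of $x$ or $x'$, so there is no such vertex. Being shortest paths, the two rungs therefore cross edges transversally and touch $\partial K$ only at their ends. Between them lies a disk $R$, bounded by the two rungs, the segment $xx'$ and a piece of $B$.

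Suppose $R$ contains a vertex $v$. By shallowness $v$ is within $\rho$ of $\partial R$, and all of $\partial R$ is within $\rho$ of $T$. So the shortest path from $v$ to its foot has length at most $2\rho$. The foot is not on $xx'$, so this path meets $\alpha$ or $\alpha'$. The foot is then within $3\rho$ of $x$ or $x'$, contradicting (2).

Thus $R$ contains no vertex. An edge that enters $R$ through one rung must leave it, and by (S) it leaves through the other rung. So $\alpha$ and $\alpha'$ meet the same edges in the same order, say at $q_0,\dots,q_r$ and at $q'_0,\dots,q'_r$. For $0\le\lambda\le1$, take the polygonal leash through the points $(1-\lambda)q_j+\lambda q'_j$. Each of its segments stays in one triangle, and its ends move forward. Its length is convex in $\lambda$, hence at most $\rho$. ∎

## 5. Cutting out the mountains

We now turn $D$ into a shallow diagram. First define *sites*, their *heights*, and a number $\tau_0$.

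* In the continuous model, the sites are the vertices. The height of a site is its distance to $T$, and $\tau_0=0$.
* In the discrete model, there is one site inside each triangle. Its height is the largest of the three side lengths and the three distances from the corners to $T$. Let $\tau_0$ be the largest edge length on $T\cup B$, or $0$ if there is no edge.

The *thresholds* are $\tau_0$ and all larger heights. There are $O(n)$ of them. Fix a threshold $\tau$, and call the sites of height greater than $\tau$ *mountains*.

**Join each mountain by a shortest path to the nearer of $t_0$ and $t_1$.** In the discrete model, go first to a corner of the triangle and take the shortest path from there. When a path meets an earlier one, let it follow that one. The union of the paths is then a forest $F$. In the continuous model, refine the triangulation so that it contains $F$.

These paths may overlap each other and the boundary. To separate them, thicken each vertex into a small disk and each edge into a thin band. Lengths are always measured after collapsing the disks and bands again. In the discrete model, leashes stay within the disks and bands. Since $F$ is a plane forest, we can draw the paths side by side as disjoint arcs, called *slits*. Each slit runs from its mountain to a boundary point just beyond an end of $T$, and avoids $T\cup B$. (If $T$ and $B$ share an end, separate their ends slightly within its disk.)

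Cut along the slits, and in the discrete model delete the triangles containing mountains. What remains is still a disk. Discard the dead-end corridors between parallel slits, which changes no other distances, and collapse the thickening. The result is a diagram $K_\tau$, which is simply $D$ cut open along $F$. Its size $N$ is $O(n)$ in the discrete model. In the continuous model it is $O(n^2)$, since each path has $O(n)$ segments by (S).

**The diagram $K_\tau$ is $\tau$-shallow.** A vertex not on $\partial K_\tau$ is a vertex of $D$ that is neither a mountain nor a corner of a deleted triangle. So it has a path in $D$ of length at most $\tau$ to $T$. This path survives in $K_\tau$ until it first reaches $\partial K_\tau$. The discrete conditions on edge lengths hold by the definitions of height and $\tau_0$.

**Lemma 3.** *If $D$ has a motion of width $\delta$, then for some threshold $\tau\le\delta$ one of the following holds.*

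*(a) The two ends of every leash of the motion are within distance $\delta$ of each other in $K_\tau$.*

*(b) Each of $T$ and $B$ has diameter at most $6\delta$ in $K_\tau$.*

*Proof.* In the discrete model every edge of $T\cup B$ lies on some leash. So $\tau_0\le\delta$ in both models. Let $\tau$ be the largest threshold that is at most $\delta$. Every mountain then has height greater than $\delta$.

The motion never passes over a mountain. In the continuous model, this is because every point of a leash is within $\delta$ of $T$. In the discrete model, every side and corner of a flipped triangle lies on the leash just before or just after the flip, so the triangle's site has height at most $\delta$.

*The crossing word.* Perturb a leash, without lengthening it, so that it crosses the slits transversally and finitely often. (In the continuous model, first replace it by a finely inscribed polygonal path.) Going from $T$ to $B$, write $s$ or $s^{-1}$ at each crossing of a slit $s$, according to the direction of the crossing. Cancel adjacent inverse letters as long as possible.

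The reduced word is invariant under homotopies that avoid the mountains and keep the ends on $T$ and $B$. Indeed, such a homotopy never passes over an end of a slit, so in general position it only creates and deletes adjacent inverse pairs. Hence **all leashes of the motion have the same reduced word $w$.**

*Cancellation costs no length.* Suppose a path crosses a slit $s$, and its next crossing takes it back over $s$. Replace the part between the two crossings by a path running alongside $s$, on the side from which it came. This removes two crossings and adds none. It does not increase the length, because $s$ is a shortest path. So each leash can be replaced by a *reduced leash*, which has the same ends, has length at most $\delta$, and has crossing word exactly $w$.

If $w$ is empty, the reduced leashes cross no slit, and (a) holds.

Otherwise, let $s$ be the first slit in $w$. Say it leads to $t_0$; the other case is symmetric. The last leash starts at $t_1$ and meets $s$ at some point $p$. Since $s$ is a shortest path to the set $\{t_0,t_1\}$, distances in $D$ satisfy
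$$d_D(p,t_0)\le d_D(p,t_1)\le\delta.$$
So there is a $t_0$–$t_1$ path in $D$ whose points are all within $\delta$ of $\{t_0,t_1\}$. By (P), every reduced leash meets this path. Therefore **every point of every reduced leash is within $2\delta$ of $\{t_0,t_1\}$ in $D$.**

Now start at any point of $T$, and follow a reduced leash up to its first crossing. This takes length at most $\delta$. We arrive at $s$, always on the same side, because the first letter of $w$ is fixed. Continue along that side of $s$ to its boundary end. This takes length at most $2\delta$, because $s$ is a shortest path to $\{t_0,t_1\}$.

We have crossed no slit, and the point we reach does not depend on where we started. So $T$ has diameter at most $6\delta$ in $K_\tau$. The same argument with the last letter of $w$ applies to $B$. This gives (b). ∎

## 6. Proof of the theorem

Let $\sigma$ be a shortest $t_0$–$b_0$ path in $D$, so that $|\sigma|\le\delta^*$. For every threshold $\tau$, build $K_\tau$ and compute the following two numbers, with distances taken in $K_\tau$:
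$$\rho_1(\tau)=\max\Big\{\tau,\ d(t_0,b_0),\ d(t_1,b_1),\ \max_{t\in T}d(t,B),\ \max_{b\in B}d(b,T)\Big\},$$
$$\rho_2(\tau)=\max\Big\{\tau,\ |\sigma|,\ \max_{t\in T}d(t_0,t),\ \max_{b\in B}d(b_0,b)\Big\}.$$
Let $\rho$ be the smallest of all these numbers. By Lemma 3, $\rho\le6\delta$ whenever a motion of width $\delta$ exists. Hence $\rho\le6\delta^*$. The diagram $K_\tau$ attaining the minimum is $\rho$-shallow, since $\tau\le\rho$.

* **If $\rho=\rho_1(\tau)$, walk together.** Apply Lemma 2 to $K_\tau$ and map the motion to $D$.
* **If $\rho=\rho_2(\tau)$, walk one at a time.** Use a leash in three parts: a path from the person to $t_0$, the fixed path $\sigma$, and a path from $b_0$ to the dog. The first and third parts are initially trivial. The person traverses $T$, by Lemma 1 in $K_\tau$ with $c=t_0$. Then the dog traverses $B$, by Lemma 1 with $c=b_0$. Map both moving parts to $D$.

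In both cases the width is $O(\rho\log N)=O(\delta^*\log n)$.

Each of the $O(n)$ thresholds takes $O(\mathrm{sp}(N))$ time, by (A). The motion is constructed only once, in $O(N\,\mathrm{sp}(N))$ time. In the discrete model $N=O(n)$, and the total is $O(n^2\log n)$. In the continuous model $N=O(n^2)$, and the total is $O(n^6\log n)$. ∎
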